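\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{font=\normalfont}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prb}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\calV}{\mathcal V}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\pr}{pr}
\newcommand{\eqv}[1]{\stackrel{#1}{\equiv}}
\newcommand{\baralpha}{\overline{\alpha}}
\newcommand{\bartheta}{\overline{\theta}}
\newcommand{\Implies}{\,$\Rightarrow$\,}

\begin{document}

\title[Syntactic congruences and similarity]{Syntactic congruences and
similarity in varieties with a weak difference term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
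R.~Willard extended Freese's similarity relation on subdirectly irreducible
algebras to varieties with a weak difference term, and characterized it both by
perspective congruence intervals and by bridges in the style of D.~Zhuk.  We give
a short proof of this theorem from the definitions.  The main observation is that
the difference algebra of an abelian congruence $\theta$ is the quotient of
$\theta$, viewed as an algebra, by the syntactic congruence of the diagonal.
Syntactic congruences pull back along surjective homomorphisms, and this one fact
replaces the commutator theory in the original proof.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Zhuk's proof \cite{zhuk} of the CSP Dichotomy Theorem, a result obtained
independently by Bulatov \cite{bulatov}, detects linear equations by means of
certain $4$-ary relations called ``bridges.''  Willard \cite{similar,bridges}
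has shown that bridges are closely tied to a much older notion, the
``similarity'' of subdirectly irreducible algebras, which Freese \cite{freese}
introduced for congruence modular varieties.  To make the comparison he extended
similarity to varieties with a weak difference term.  This class includes the
congruence modular varieties and the locally finite Taylor varieties; see
\cite{tct,kearnes-szendrei}.

The extension is based on a construction of Hagemann and Herrmann
\cite{hagemann-herrmann} and Freese \cite{freese}, which attaches to an abelian
congruence $\theta$ of $\m A$ a \emph{difference algebra} $D(\m A,\theta)$.  Two
subdirectly irreducible algebras with abelian monoliths are similar when the
difference algebras of their monoliths are isomorphic; otherwise similarity
means isomorphism.  Willard's main theorem on this relation
\cite[Theorem~7.7]{similar} says that $\m A$ and $\m B$ are similar exactly when
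their monoliths transpose down to one interval in a common preimage, and exactly
when a ``similarity bridge'' joins $\m A$ to $\m B$.  In the modular case the
first equivalence is due to Freese \cite[Theorems~2.1 and~5.1]{freese}; see also
\cite[Chapter~10]{freese-mckenzie}.

The proof in \cite{similar}, which is the only one we know of in this
generality, draws on a good deal of theory.  It uses five results from the memoir
of Kearnes and Kiss \cite[3.27, 6.7, 6.8, 6.16, 6.24]{kearnes-kiss}, Lipparini's
theorem on the two-term condition \cite{lipparini}, and the affine structure
theorem of Gumm and Herrmann \cite{gumm,herrmann}.  It also needs a matrix
calculation to show that difference algebras are invariant under perspectivity,
and an automorphism to normalize an isomorphism between two of them.

Our goal is to prove the full theorem with none of these.  The difference algebra
is defined as a quotient by a congruence given by generators.  We show that this
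congruence is also the \emph{largest} one for which the diagonal is a union of
classes, that is, the syntactic congruence of the diagonal.  A bridge matches two
monoliths in such a way that their diagonals correspond, so with this description
it plainly preserves the difference algebra.  The weak difference term enters in
just two one-line calculations.

The ingredients are old.  Syntactic congruences and their behavior under
surjections are standard in language theory and in algebraic logic, where they
are called Leibniz congruences \cite{blok-pigozzi,cgg}.  Expressing centrality
through congruences that respect the diagonal is classical
\cite{hagemann-herrmann,freese-mckenzie}, and Kearnes and Szendrei
\cite[\S3]{kearnes-szendrei} used such congruences outside the modular setting.
Several small steps are borrowed from \cite{similar}; they are credited, and
proved, where they occur.  Our contribution is to identify the difference algebra
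with a syntactic quotient and to derive the theorem from this.

Section~\ref{sec:defs} fixes definitions, and Section~\ref{sec:tools} contains two
short lemmas.  The difference algebra is treated in Section~\ref{sec:diff}, and
Willard's theorem is proved as Theorem~\ref{thm:main} in Section~\ref{sec:sim}.

\section{Definitions} \label{sec:defs}

Only basic universal algebra, as in \cite{burris-sanka}, is required.  We write
$0_A$, or just $0$, for the diagonal of $A^2$.  Maps act on pairs coordinatewise,
which gives meaning to the image $f(\rho)$ and the preimage $f^{-1}(\sigma)$ of a
binary relation.  For congruences, the notations
$(\psi,\tau)\nearrow(\delta,\varepsilon)$ and
$(\delta,\varepsilon)\searrow(\psi,\tau)$ both say that $\tau\wedge\delta=\psi$ and
$\tau\vee\delta=\varepsilon$.  The \emph{monolith} of a subdirectly irreducible
algebra is its least nonzero congruence.

Let $\theta\in\Con(\m A)$.  Its \emph{centralizer} $(0:\theta)$ is the largest
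congruence all of whose pairs $(a,b)$ satisfy the term condition
\begin{equation} \label{eq:TC}
t(a,\m c)=t(a,\m e) \iff t(b,\m c)=t(b,\m e)
\end{equation}
for every term $t$ and all tuples $\m c,\m e$ with $(c_j,e_j)\in\theta$ for each
$j$.  We call $\theta$ \emph{abelian} if $\theta\leq(0:\theta)$.  Clearly every
congruence below an abelian one is abelian.

\begin{df} \label{df:wdt}
An idempotent term $d(x,y,z)$ is a \emph{weak difference term} for a variety
$\calV$ if $d(a,a,b)\eqv{\delta}b\eqv{\delta}d(b,a,a)$ whenever $\m A\in\calV$,
$\delta\leq\theta$ in $\Con(\m A)$, $\theta/\delta$ is abelian, and
$(a,b)\in\theta$.
\end{df}

We will use only the case $\delta=0$: if $\theta$ is an abelian congruence of a
member of $\calV$, then
\begin{equation} \label{eq:wdt}
d(a,b,b)=a \quad\text{and}\quad d(a,a,b)=b \qquad\text{for all $(a,b)\in\theta$.}
\end{equation}

\begin{df} \label{df:syn}
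Suppose $\m A$ is an algebra and $\rho$ is a reflexive subuniverse of $\m A^2$.
\begin{enumerate}
\item $\m A(\rho)$ is the subalgebra of $\m A^2$ with universe $\rho$.
\item $\Omega_\rho$, the \emph{syntactic congruence of the diagonal}, consists of
the pairs $(x,y)$ of elements of $\m A(\rho)$ such that
\[
p(x)\in 0_A \iff p(y)\in 0_A
\qquad\text{for every unary polynomial $p$ of $\m A(\rho)$.}
\]
\item $S(\m A,\rho)=\m A(\rho)/\Omega_\rho$.
\end{enumerate}
\end{df}

The relation $\Omega_\rho$ is an equivalence relation preserved by all unary
polynomials, so it is indeed a congruence.  Taking $p$ to be the identity shows
that $0_A$ is a union of $\Omega_\rho$-classes, and every congruence with this
property lies below $\Omega_\rho$.

The unary polynomials of $\m A(\rho)$ are the maps
$(u,v)\mapsto(t(u,\m c),t(v,\m e))$ with $t$ a term and $(c_j,e_j)\in\rho$.  Hence
$(a,a)$ and $(b,b)$ are $\Omega_\rho$-related exactly when \eqref{eq:TC} holds for
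all such $t,\m c,\m e$.  Moreover the pairs $(a,b)$ with this property form a
congruence of $\m A$, since $a\mapsto(a,a)$ is a homomorphism.  So the formula
\begin{equation} \label{eq:cent}
(0:\rho)=\bigl\{(a,b)\in A^2 : (a,a)\eqv{\Omega_\rho}(b,b)\bigr\}
\end{equation}
is true when $\rho$ is a congruence.  For other reflexive subuniverses $\rho$ we
take it as a definition, and again call $\rho$ \emph{abelian} if
$\rho\subseteq(0:\rho)$.

\section{Tools} \label{sec:tools}

The first lemma holds for arbitrary algebras.  It is the usual pullback property
of syntactic congruences, applied to the diagonal.

\begin{lm} \label{lm:transfer}
Suppose $f:\m C\to\m A$ is a surjective homomorphism and $\rho$ is a reflexive
subuniverse of $\m C^2$ with $\rho\cap\ker(f)=0_C$.  Then $\sigma:=f(\rho)$ is a
reflexive subuniverse of $\m A^2$, and:
\begin{enumerate}
\item \label{tr:iso} $S(\m C,\rho)\cong S(\m A,\sigma)$.
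\item \label{tr:cent} $(0:\rho)=f^{-1}((0:\sigma))$.  In particular,
$\ker(f)\leq(0:\rho)$.
\item \label{tr:ab} $\rho$ is abelian if and only if $\sigma$ is.
\end{enumerate}
\end{lm}

\begin{proof}
The map $f$ induces a surjective homomorphism $g:\m C(\rho)\to\m A(\sigma)$, and
the hypothesis says that $g^{-1}(0_A)=0_C$.  Thus for every term $t$ and all
elements $x,u_1,\ldots,u_n$ of $\m C(\rho)$,
\[
t(x,\m u)\in 0_C \iff t(g(x),g(\m u))\in 0_A.
\]
Since $g$ is onto, each unary polynomial of $\m A(\sigma)$ has the form
$t(\,\cdot\,,g(\m u))$.  Therefore $\Omega_\rho=g^{-1}(\Omega_\sigma)$.  This gives
item~\eqref{tr:iso}, and by formula \eqref{eq:cent} it gives item~\eqref{tr:cent}.
Item~\eqref{tr:ab} follows from item~\eqref{tr:cent}, because
$\rho\subseteq f^{-1}((0:\sigma))$ is equivalent to $\sigma\subseteq(0:\sigma)$.
\end{proof}

The second lemma is Maltsev's familiar transitivity argument; compare
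\cite[Lemma~6.7]{kearnes-kiss} and \cite[Lemma~3.1]{similar}.

\begin{lm} \label{lm:image}
Suppose $\calV$ is a variety with a weak difference term $d$, $\m C\in\calV$, and
$f:\m C\to\m A$ is a surjective homomorphism.  If $\tau\in\Con(\m C)$ is abelian,
then $f(\tau)\in\Con(\m A)$.
\end{lm}

\begin{proof}
$f(\tau)$ is a reflexive symmetric subuniverse of $\m A^2$, and its pairs inherit
the equations \eqref{eq:wdt} from the pairs in $\tau$.  So if
$(a,b),(b,c)\in f(\tau)$, then
\[
(a,c)=d\bigl((a,b),(b,b),(b,c)\bigr)\in f(\tau). \qedhere
\]
\end{proof}

\section{The difference algebra} \label{sec:diff}

\begin{df}[\cite{freese,similar}] \label{df:diff}
Suppose $\theta$ is an abelian congruence of $\m A$, and put $\alpha=(0:\theta)$.
\begin{enumerate}
\item $\Delta_{\theta,\alpha}$ is the least congruence of $\m A(\theta)$ that
relates $(a,a)$ to $(b,b)$ whenever $(a,b)\in\alpha$.
\item The \emph{difference algebra} is
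$D(\m A,\theta)=\m A(\theta)/\Delta_{\theta,\alpha}$.
\item $\eta_1,\eta_2$ are the kernels of the projections
$\pr_1,\pr_2:\m A(\theta)\to\m A$, and $\baralpha=\pr_1^{-1}(\alpha)$.
\end{enumerate}
\end{df}

Since $\theta\leq\alpha$, we also have $\baralpha=\pr_2^{-1}(\alpha)$.  It helps
to read the class of $(a,b)$ in $D(\m A,\theta)$ as ``$a-b$.''  Item~\eqref{D:canc}
below is then a cancellation law, and $\varphi$ relates two differences when they
can be written as $a-e$ and $b-e$ with the same $e$.

The point of the next theorem is item~\eqref{D:syn}.  The other items are in
\cite[Theorem~4.6 and Corollary~4.8]{similar}, with different proofs.  We take the
chain \eqref{eq:chain} from the proof of that theorem, and the calculation in
Claim~2 from the proof of \cite[Lemma~5.2]{similar}.

\begin{thm} \label{thm:D}
Suppose $\calV$ is a variety with a weak difference term $d$, $\m A\in\calV$, and
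$\theta\in\Con(\m A)$ is abelian.  Put $\alpha=(0:\theta)$ and
$\Delta=\Delta_{\theta,\alpha}$.  Let $\nu:\m A(\theta)\to D(\m A,\theta)$ be the
natural map, and let $\varphi=\nu(\eta_2)$.
\begin{enumerate}
\item \label{D:syn} $\Delta=\Omega_\theta$; that is,
$D(\m A,\theta)=S(\m A,\theta)$.
\item \label{D:canc} $\Delta\wedge\eta_2=0$.
\item \label{D:phi} $\varphi$ is the congruence $\baralpha/\Delta$, and
$(0:\varphi)=\varphi$.  In particular, $\varphi$ is abelian.
\item \label{D:si} If $\theta$ is a minimal nonzero congruence, then $\varphi$ is
the least nonzero congruence of $D(\m A,\theta)$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\eta_2\wedge\ker(\pr_1)=0$ and $\pr_1(\eta_2)=\theta$.  So
Lemma~\ref{lm:transfer}, applied to $\pr_1$, shows that $\eta_2$ is abelian and
\begin{equation} \label{eq:eta}
(0:\eta_2)=\baralpha.
\end{equation}
By Lemma~\ref{lm:image}, $\varphi$ is a congruence.  Hence so is
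$\nu^{-1}(\varphi)=\Delta\circ\eta_2\circ\Delta$, which must then equal
$\Delta\vee\eta_2$.  This join is $\baralpha$.  Indeed, $\baralpha$ contains
$\eta_2$ and the generators of $\Delta$, while if $(a,b)\eqv{\baralpha}(r,s)$ then
\begin{equation} \label{eq:chain}
(a,b)\eqv{\eta_2}(b,b)\eqv{\Delta}(s,s)\eqv{\eta_2}(r,s).
\end{equation}
Thus
\begin{equation} \label{eq:join}
\baralpha=\nu^{-1}(\varphi)=\Delta\circ\eta_2\circ\Delta.
\end{equation}
In the following two claims, $\gamma$ is any congruence of $\m A(\theta)$.

\medskip\noindent\textsc{Claim 1.}
If $\gamma\geq\Delta$ and $\gamma\wedge\eta_2=0$, then $\gamma=\Delta$.

\smallskip
Lemma~\ref{lm:transfer}\eqref{tr:cent}, applied to the natural map with kernel
$\gamma$, gives $\gamma\leq(0:\eta_2)=\baralpha$.  So if $(x,y)\in\gamma$, then by
\eqref{eq:join} there are $x',y'$ with
$x\eqv{\Delta}x'\eqv{\eta_2}y'\eqv{\Delta}y$.  Now
$(x',y')\in\gamma\wedge\eta_2=0$, and so $(x,y)\in\Delta$.

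\medskip\noindent\textsc{Claim 2.}
If $(a,e)\eqv{\gamma}(b,e)$, then $(a,b)\eqv{\gamma}(b,b)$.

\smallskip
The elements $a,b,e$ lie in one $\theta$-class, so \eqref{eq:wdt} gives
\[
(a,b)=d\bigl((a,e),(b,e),(b,b)\bigr)\eqv{\gamma}
d\bigl((b,e),(b,e),(b,b)\bigr)=(b,b).
\]

\medskip
\eqref{D:syn} and \eqref{D:canc}.  By \eqref{eq:cent}, $\Omega_\theta$ contains the
generators of $\Delta$.  Since $0_A$ is a union of $\Omega_\theta$-classes, Claim~2
shows that $\Omega_\theta\wedge\eta_2=0$.  Claim~1 now yields
$\Omega_\theta=\Delta$.

\eqref{D:phi}.  By item~\eqref{D:canc} we may apply Lemma~\ref{lm:transfer} to $\nu$
and $\eta_2$.  Together with \eqref{eq:eta} and \eqref{eq:join}, it gives
$\nu^{-1}((0:\varphi))=(0:\eta_2)=\baralpha=\nu^{-1}(\varphi)$.

\eqref{D:si}.  As $\eta_2\neq0$, item~\eqref{D:canc} gives $\varphi\neq0$.  Let
$\gamma>\Delta$; we must show $\gamma\geq\eta_2$.  The abelian congruence
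$\gamma\wedge\eta_2$ is nonzero by Claim~1, and it meets $\ker(\pr_1)$ in $0$.  By
Lemma~\ref{lm:image}, its image under $\pr_1$ is therefore a nonzero congruence
below $\theta$, hence is $\theta$.  So for each $(a,b)\in\theta$ there is an $e$
with $(a,e)\eqv{\gamma}(b,e)$, and then $(a,b)\eqv{\gamma}(b,b)$ by Claim~2.  This
shows $\eta_2\leq\gamma$.
\end{proof}

\begin{rem}
The rest of \cite[Theorem~4.6]{similar} is not needed below, but it follows
quickly.  Assume $\theta\neq0$.  By \eqref{eq:cent} and item~\eqref{D:syn}, the
$\Delta$-class of $(a,a)$ is $\{(b,b):(a,b)\in\alpha\}$.  Put
$\bartheta=\pr_1^{-1}(\theta)=\eta_1\vee\eta_2$ and
$\varepsilon=\bartheta\wedge\Delta$.  The term condition can be checked
coordinatewise, so $\bartheta$ is abelian.  By \eqref{eq:wdt}, the congruences
below it permute and hence form a modular lattice.  The chain \eqref{eq:chain}
gives $\varepsilon\vee\eta_2=\bartheta$.  Swapping coordinates preserves $\Delta$
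and exchanges $\eta_1$ with $\eta_2$.  It follows that
$\{0,\eta_1,\eta_2,\varepsilon,\bartheta\}$ is a copy of $\m M_3$, and that
$(0,\eta_1)$, $(0,\eta_2)$ and $(\varepsilon,\bartheta)$ all transpose up to
$(\Delta,\baralpha)$.  If $\theta$ is minimal, then $\bartheta$ covers $\eta_1$ and
$\eta_2$, so by modularity it has height $2$.
\end{rem}

\section{Similarity} \label{sec:sim}

We recall the definitions from \cite[\S7]{similar}.

\begin{df} \label{df:similar}
Suppose $\calV$ is a variety with a weak difference term.  For a subdirectly
irreducible $\m A\in\calV$ with monolith $\mu$, put $D(\m A)=D(\m A,\mu)$ if $\mu$
is abelian, and $D(\m A)=\m A$ if not.  Subdirectly irreducible algebras
$\m A,\m B\in\calV$ are \emph{similar}, written $\m A\sim\m B$, when
$D(\m A)\cong D(\m B)$.
\end{df}

By Theorem~\ref{thm:D}, $D(\m A)$ is again subdirectly irreducible, and its
monolith is abelian exactly when $\mu$ is.

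\begin{df} \label{df:bridge}
Suppose $\m A$ and $\m B$ are subdirectly irreducible, with monoliths $\mu$ and
$\kappa$.  A subuniverse $T$ of $\m A\times\m A\times\m B\times\m B$ is a
\emph{similarity bridge} from $\m A$ to $\m B$ if:
\begin{enumerate}[label=(B\arabic*)]
\item \label{B1} its projections onto the first two and the last two coordinates
are $\mu$ and $\kappa$ respectively;
\item \label{B2} $a=a'\iff b=b'$ whenever $(a,a',b,b')\in T$;
\item \label{B3} $(a,a,b,b)$ and $(a',a',b',b')$ lie in $T$ whenever
$(a,a',b,b')$ does.
\end{enumerate}
\end{df}

Suppose $f:\m C\to\m A$ is a surjective homomorphism and $\m A$ has monolith $\mu$.
Then $\delta=\ker(f)$ has the unique upper cover $\delta^+=f^{-1}(\mu)$, and every
congruence strictly above $\delta$ contains $\delta^+$.  Consequently, for nonzero
$\tau\in\Con(\m C)$,
\begin{equation} \label{eq:persp}
(0,\tau)\nearrow(\delta,\delta^+) \iff
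\tau\wedge\delta=0 \text{ and } f(\tau)\subseteq\mu.
\end{equation}

We can now prove the main result.

\begin{thm}[Willard {\cite[Theorem~7.7]{similar}}] \label{thm:main}
Suppose $\m A$ and $\m B$ are subdirectly irreducible members of a variety $\calV$
with a weak difference term.  Then these conditions are equivalent:
\begin{enumerate}
\item \label{m:sim} $\m A\sim\m B$.
\item \label{m:persp} Some $\m C\in\calV$ has surjective homomorphisms
$f_1:\m C\to\m A$ and $f_2:\m C\to\m B$, with kernels $\delta_1$ and $\delta_2$,
and congruences $\psi<\tau$ such that
\[
(\delta_1,\delta_1^+)\searrow(\psi,\tau)\nearrow(\delta_2,\delta_2^+).
\]
\item \label{m:sd} Condition \eqref{m:persp} holds with $\m C$ a subdirect product
of $\m A$ and $\m B$, with $f_1,f_2$ the projections, and with $\psi=0$.
\item \label{m:bridge} There is a similarity bridge from $\m A$ to $\m B$.
\end{enumerate}
\end{thm}

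\begin{proof}
Let $\mu$ and $\kappa$ be the monoliths of $\m A$ and $\m B$.  If there is an
isomorphism $h:\m A\to\m B$, then all four conditions hold: take $\m C$ to be the
graph of $h$, $\tau$ its monolith, and $T=\{(a,a',h(a),h(a')):(a,a')\in\mu\}$.  So
assume $\m A\not\cong\m B$.  The implication \eqref{m:sd}\Implies\eqref{m:persp} is
trivial.

\medskip
\eqref{m:sim}\Implies\eqref{m:persp}.
Since $\m A\not\cong\m B$, both monoliths are abelian.  Identify $D(\m A)$ and
$D(\m B)$, by any isomorphism, with one algebra $\m D$.  Let
$\nu_1:\m A(\mu)\to\m D$ and $\nu_2:\m B(\kappa)\to\m D$ be the natural maps, and
let $\m C\leq\m A(\mu)\times\m B(\kappa)$ have universe
\[
C=\{(a,r,b,s):\nu_1(a,r)=\nu_2(b,s)\}.
\]
Let $f_1$ and $f_2$ send $(a,r,b,s)$ to $a$ and to $b$.  These maps are onto because
$\nu_1$ and $\nu_2$ are.  Let $\tau$ be the kernel of $(a,r,b,s)\mapsto(r,s)$.

If $(a,r,b,s)$ and $(a',r,b',s)$ belong to $C$, then $(a,a')\in\mu$ and
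$(b,b')\in\kappa$.  Moreover, by Theorem~\ref{thm:D}\eqref{D:canc},
\[
a=a' \iff \nu_1(a,r)=\nu_1(a',r) \iff \nu_2(b,s)=\nu_2(b',s) \iff b=b'.
\]
Thus $f_1(\tau)\subseteq\mu$, $f_2(\tau)\subseteq\kappa$, and
$\tau\wedge\delta_1=\tau\wedge\delta_2=0$.  To see that $\tau\neq0$, choose a pair
$(x,y)$ with $x\neq y$ in the monolith of $\m D$.  By
Theorem~\ref{thm:D}\eqref{D:si}, applied to $\m A$ and to $\m B$, this monolith is
the image of $\eta_2$ under either natural map.  So we can write
\[
x=\nu_1(a,r)=\nu_2(b,s), \qquad y=\nu_1(a',r)=\nu_2(b',s),
\]
and these expressions give two distinct $\tau$-related elements of $C$.  By
\eqref{eq:persp}, condition \eqref{m:persp} holds with $\psi=0$.

\medskip
\eqref{m:persp}\Implies\eqref{m:sd} and \eqref{m:bridge}.
Since $\psi\leq\delta_1\wedge\delta_2$, we may pass to $\m C/\psi$ and assume
$\psi=0$.  As $\m A\not\cong\m B$, we have $\delta_1\neq\delta_2$, so
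$\delta_1\vee\delta_2\geq\delta_i^+$ for some $i$.  Both $\delta_1$ and $\delta_2$
meet $\tau$ in $0$, so Lemma~\ref{lm:transfer}\eqref{tr:cent} gives
\[
\tau\leq\delta_i^+\leq\delta_1\vee\delta_2\leq(0:\tau).
\]
Thus $\tau$ is abelian.  By Lemma~\ref{lm:image} and \eqref{eq:persp}, $f_1(\tau)$
and $f_2(\tau)$ are nonzero congruences below the monoliths, so $f_1(\tau)=\mu$ and
$f_2(\tau)=\kappa$.  Put
\[
T=\{(f_1(x),f_1(y),f_2(x),f_2(y)):(x,y)\in\tau\}.
\]
We have just verified \ref{B1}.  Property \ref{B2} holds because
$\tau\wedge\delta_1=\tau\wedge\delta_2=0$, and \ref{B3} because $\tau$ is
reflexive.  This proves \eqref{m:bridge}.

Next let $\m C'\leq\m A\times\m B$ be the image of $f=(f_1,f_2)$, a subdirect
product.  By Lemma~\ref{lm:image}, $f(\tau)$ is a congruence of $\m C'$.  It
projects onto $\mu$ and $\kappa$, so it is nonzero, and by \ref{B2} it meets each
projection kernel in $0$.  Now \eqref{eq:persp} gives \eqref{m:sd}.

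\medskip
\eqref{m:bridge}\Implies\eqref{m:sim}.
Given a similarity bridge $T$, put
\[
C=\{(a,b):(a,a,b,b)\in T\}, \qquad
\rho=\{((a,b),(a',b')):(a,a',b,b')\in T\}.
\]
By \ref{B1} and \ref{B3}, $\m C$ is a subdirect product of $\m A$ and $\m B$, and
$\rho$ is a reflexive subuniverse of $\m C^2$ with $\pr_1(\rho)=\mu$ and
$\pr_2(\rho)=\kappa$.  By \ref{B2}, $\rho$ meets each projection kernel in $0_C$.
So Lemma~\ref{lm:transfer} applies to both projections.  It shows that $\mu$ is
abelian if and only if $\kappa$ is, and that
\[
S(\m A,\mu)\cong S(\m C,\rho)\cong S(\m B,\kappa), \qquad
\pr_1^{-1}((0:\mu))=(0:\rho)=\pr_2^{-1}((0:\kappa)).
\]
If $\mu$ and $\kappa$ were nonabelian, then their centralizers would not contain
the monoliths and so would be $0$.  The two projections would then have the same
kernel, contrary to $\m A\not\cong\m B$.  Hence both monoliths are abelian, and
Theorem~\ref{thm:D}\eqref{D:syn} gives
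\[
D(\m A)=S(\m A,\mu)\cong S(\m B,\kappa)=D(\m B). \qedhere
\]
\end{proof}

\begin{rem}
The pair $(C,\rho)$ in the last step consists of what Willard calls the trace and
kernel of $T$, and the argument that $\tau$ is abelian adapts his treatment of
nonabelian monoliths.  The fibre product in
\eqref{m:sim}\Implies\eqref{m:persp} also occurs in his proof, where it serves as
the bridge itself.  For that purpose the isomorphism $D(\m A)\cong D(\m B)$ must
first be corrected by an automorphism.  Using the fibre product as the algebra
$\m C$ makes the correction unnecessary.
\end{rem}

\section{Conclusion and a question} \label{sec:conclu}

The weak difference term was used directly only in Lemma~\ref{lm:image} and in
Claim~2 of Theorem~\ref{thm:D}.  In particular, a similarity bridge between
subdirectly irreducible algebras forces $S(\m A,\mu)\cong S(\m B,\kappa)$ in any
variety whatever.  The equality $\Delta_{\theta,(0:\theta)}=\Omega_\theta$, on the
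other hand, does need a hypothesis.  For the full congruence on a two-element set
with no operations, the left side has three classes and the right side has two.
We have not determined how far the hypothesis can be weakened.

\begin{prb}
Does $\Delta_{\theta,(0:\theta)}=\Omega_\theta$ hold for all abelian congruences
$\theta$ in every variety with a Taylor term?
\end{prb}

\begin{thebibliography}{99}

\bibitem{blok-pigozzi}
W.~J. Blok and D.~Pigozzi, \emph{Algebraizable logics}, Mem. Amer. Math. Soc., 77
(1989), no.~396.

\bibitem{bulatov}
A.~A. Bulatov, \emph{A dichotomy theorem for nonuniform CSPs}, in 58th Annual IEEE
Symposium on Foundations of Computer Science, 2017, pp.~319--330.

\bibitem{burris-sanka}
S.~Burris and H.~P. Sankappanavar, \emph{A Course in Universal Algebra}, Springer,
1981.

\bibitem{cgg}
P.~C\'egielski, S.~Grigorieff, and I.~Guessarian, \emph{Congruence preservation,
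lattices and recognizability}, arXiv:2004.05943.

\bibitem{freese}
R.~Freese, \emph{Subdirectly irreducible algebras in modular varieties}, in
Universal Algebra and Lattice Theory (Puebla, 1982), Lecture Notes in Math. 1004,
Springer, 1983, pp.~142--152.

\bibitem{freese-mckenzie}
R.~Freese and R.~McKenzie, \emph{Commutator Theory for Congruence Modular
Varieties}, London Math. Soc. Lecture Note Ser. 125, Cambridge University Press,
1987.

\bibitem{gumm}
H.~P. Gumm, \emph{Algebras in permutable varieties: geometrical properties of
affine algebras}, Algebra Universalis, 9 (1979), pp.~8--34.

\bibitem{hagemann-herrmann}
J.~Hagemann and C.~Herrmann, \emph{A concrete ideal multiplication for algebraic
systems and its relation to congruence distributivity}, Arch. Math. (Basel), 32
(1979), pp.~234--245.

\bibitem{herrmann}
C.~Herrmann, \emph{Affine algebras in congruence modular varieties}, Acta Sci.
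Math. (Szeged), 41 (1979), pp.~119--125.

\bibitem{tct}
D.~Hobby and R.~McKenzie, \emph{The Structure of Finite Algebras}, Contemp. Math.
76, American Mathematical Society, 1988.

\bibitem{kearnes-kiss}
K.~A. Kearnes and E.~W. Kiss, \emph{The shape of congruence lattices}, Mem. Amer.
Math. Soc., 222 (2013), no.~1046.

\bibitem{kearnes-szendrei}
K.~A. Kearnes and \'A.~Szendrei, \emph{The relationship between two commutators},
Internat. J. Algebra Comput., 8 (1998), pp.~497--531.

\bibitem{lipparini}
P.~Lipparini, \emph{A characterization of varieties with a difference term}, Canad.
Math. Bull., 39 (1996), pp.~308--315.

\bibitem{similar}
R.~Willard, \emph{Abelian congruences and similarity in varieties with a weak
difference term}, arXiv:2502.20517, version of July 24, 2026.

\bibitem{bridges}
R.~Willard, \emph{Zhuk's bridges, centralizers, and similarity}, arXiv:2503.03551,
version of January 19, 2026.

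\bibitem{zhuk}
D.~Zhuk, \emph{A proof of the CSP dichotomy conjecture}, J. ACM, 67 (2020),
Art.~30.

\end{thebibliography}

\end{document}
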